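\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gap}{gap}
\newcommand{\rky}{\rho_{KY}}

\begin{document}

\title{Sparse $k$-critical graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka and Yancey proved that an $n$-vertex $k$-critical graph has at least
$\left(\frac k2-\frac1{k-1}\right)n-\frac{k(k-3)}{2(k-1)}$ edges. Postle conjectured that excluding $K_{k-2}$ raises this bound by $\varepsilon_kn$ for some $\varepsilon_k>0$. This was known for $k\le6$ and, by a theorem of Gould, Larsen and Postle, for $k\ge33$ with $\varepsilon_k$ of order $k^{-4}$. We prove the conjecture for every $k$, and we show that the best possible $\varepsilon_k$ tends to $\frac12$. More generally, for fixed $t\ge2$ and $k\to\infty$, every $k$-critical graph with clique number at most $k-t$ has average degree at least $k+t-2-o(1)$. This is sharp up to the $o(1)$ term.
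\end{abstract}

\section{Introduction}

A graph is \emph{$k$-critical} if it has no proper $(k-1)$-coloring but each of its proper subgraphs has one. The sparsest such graphs come from the following operation.

\begin{defn}
To form an \emph{Ore composition} of disjoint graphs $G_1$ and $G_2$, remove an edge $xy$ of $G_1$ and a vertex $z$ of $G_2$, and join each former neighbor of $z$ to exactly one of $x$ and $y$, using both $x$ and $y$ at least once. The \emph{$k$-Ore graphs} are the graphs built from copies of $K_k$ by Ore compositions.
\end{defn}

Write $\rky(G):=(k-2)(k+1)|V(G)|-2(k-1)|E(G)|$.

\begin{thm}[Kostochka and Yancey \cite{KY,KYB}]\label{thm:KY}
Let $k\ge4$. Every $k$-Ore graph $G$ is $k$-critical and has $\rky(G)=k(k-3)$. Every other $k$-critical graph $G$ has $\rky(G)\le\max\{2k-6,\,k^2-5k+2\}$.
\end{thm}

The $k$-Ore graphs contain many large cliques, so one expects a better bound once such cliques are excluded.

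\begin{conj}[Postle \cite{P}]\label{conj}
For each $k\ge4$ there is $\varepsilon_k>0$ such that all $K_{k-2}$-free $k$-critical graphs $G$ satisfy
\[|E(G)|\ge\left(\frac k2-\frac1{k-1}+\varepsilon_k\right)|V(G)|-\frac{k(k-3)}{2(k-1)}.\]
\end{conj}

The case $k=4$ is vacuous. Postle \cite{P} proved the case $k=5$, and Gao and Postle \cite{GP} the case $k=6$. Gould, Larsen and Postle \cite{GLP} proved the conjecture for $k\ge33$, with $\varepsilon_k=(2+o(1))k^{-4}$. We settle the remaining cases, and we find the limit of the best possible $\varepsilon_k$. Both results allow some large cliques, which we measure as follows.

\begin{defn}
Let $\tau_t(G)$ be the least number of vertices whose deletion from $G$ leaves clique number at most $k-t$, and let $\tau:=\tau_3$. Put $\varepsilon=k^{-4}$ and $\delta=\frac1{2k}$. The \emph{potential} of $G$ is
\[\rho(G):=\rky(G)+\varepsilon|V(G)|-\delta\tau(G).\]
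Let $P=2k-3$ if $k\ge6$, and let $P=5$ if $k=5$.
\end{defn}

\begin{thm}\label{thm:all}
If $k\ge5$ and $G$ is $k$-critical but not $k$-Ore, then $\rho(G)\le k(k-3)-P$.
\end{thm}

A $K_{k-2}$-free graph has $\tau=0$, and it is not $k$-Ore by Lemma \ref{lem:oretau}. This gives the following.

\begin{coro}
Conjecture \ref{conj} holds for every $k\ge4$, with $\varepsilon_k=\frac1{2k^4(k-1)}$.
\end{coro}

The potentials in \cite{GP,GLP} use, in place of $\tau$, the maximum weight $T(G)$ of a family of disjoint copies of $K_{k-1}$ (of weight 2) and $K_{k-2}$ (of weight 1). Since $\tau\le(k-2)T$, Theorem \ref{thm:all} remains true with $(k-2)\delta T(G)$ in place of $\delta\tau(G)$. This proves the strengthening of Conjecture \ref{conj} that Gao and Postle \cite[Conjecture 1.4]{GP} proposed for all $k\ge6$.

For $k\ge33$, the explicit constants in Theorem \ref{thm:all} are weaker than those in \cite{GLP}. For large $k$, a different method gives a much stronger bound than either.

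\begin{thm}\label{thm:sharp}
For every integer $t\ge2$ and every $\eta>0$ there is $k_0$ such that, for $k\ge k_0$, every $k$-critical graph $G$ satisfies
\[2|E(G)|\ge(k+t-2-\eta)|V(G)|-k\,\tau_t(G).\]
\end{thm}

\begin{thm}\label{thm:constr}
Let $t\ge2$ and $k\ge3t+1$. There are arbitrarily large $k$-critical graphs $G$ with clique number at most $k-t$ and
\[2|E(G)|\le\left(k+t-2-\frac2{k-t+1}\right)|V(G)|+O_k(1).\]
\end{thm}

Taking $t=3$ in these two theorems yields the following.

\begin{coro}
The largest $\varepsilon_k$ for which Conjecture \ref{conj} holds is less than $\frac12$ for $k\ge10$, and it tends to $\frac12$ as $k\to\infty$.
\end{coro}

We do not determine this largest value for any individual $k$, and we do not estimate $k_0$.

The closest earlier result to Theorem \ref{thm:sharp} is due to Kelly and Postle \cite{KP}. For a small absolute constant $c>0$ and large $k$, they showed that $k$-critical graphs with clique number at most $\omega\le k-\log^{10}k$ have average degree more than $(1+c)(k-1)-c\omega-1$. They suggested that $c=1$ may be possible and that the restriction on $\omega$ is unnecessary. Theorem \ref{thm:sharp} confirms both suggestions when $k-\omega\ge2$ is fixed.

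\subsection{Outline of Paper and Notation}

Section \ref{sec:pre} collects the tools. Sections \ref{sec:ore}--\ref{sec:dis} prove Theorem \ref{thm:all} by the potential method of \cite{KY}. Sections \ref{sec:ext} and \ref{sec:add} adapt the critical extensions and edge-additions of \cite{GLP}. The main change comes in Section \ref{sec:id}. There we absorb all large cliques into one set, and outside that set we replace the cloning used in \cite{GP,GLP} by the identification of two vertices. (Identification was used in \cite{KY} for $k\in\{5,6\}$.) Sections \ref{sec:cover} and \ref{sec:sharp} prove Theorem \ref{thm:sharp} and do not depend on Sections \ref{sec:ore}--\ref{sec:dis}. Section \ref{sec:con} proves Theorem \ref{thm:constr}.

Throughout, $r:=k-1$ and $n:=|V(G)|$, and a \emph{coloring} is a proper coloring from the set $\{1,\dots,r\}$. The \emph{excess} of a vertex of $G$ is $\ex(v):=\deg_G(v)-r$. A vertex \emph{sees} the colors of its colored neighbors. Graph parameters applied to $R\subseteq V(G)$ refer to $G[R]$, and $e(R):=|E(G[R])|$. A \emph{boundary vertex} of $R$ is a vertex of $R$ with a neighbor outside $R$.

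\section{Preliminaries}\label{sec:pre}

A $k$-critical graph is $r$-edge-connected, so all its excesses are nonnegative. If it has a 2-vertex cutset, then it is an Ore composition of two $k$-critical graphs (Dirac \cite{D}; see also \cite{GLP,KYB}). We often use the fact that a vertex $v$ with $u$ uncolored neighbors has at least $u-\ex(v)$ colors that it does not see.

We use Hall's theorem, the Chernoff bound and the symmetric Lov\'asz Local Lemma in their usual forms (see \cite{MR}). We also use Haxell's theorem \cite{H}: if the vertices of a graph of maximum degree at most $\Delta\ge1$ are partitioned into sets of size at least $2\Delta$, then some independent set meets every part.

\begin{lemma}[Kierstead and Rabern \cite{KR}]\label{lem:KR}
Let $F$ be a nonempty graph, and let $f$ be an integer function with $0\le f(v)\le\deg_F(v)+1$. Suppose that some independent set is incident with at least $\sum_v(\deg_F(v)+1-f(v))$ edges. Then $F$ has a nonempty induced subgraph $H$ that is colorable from any lists of sizes $f(v)+\deg_H(v)-\deg_F(v)$.
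\end{lemma}

The next consequence is also used in \cite{GP}.

\begin{coro}\label{cor:KR}
Let $A$ be an independent set of vertices of degree $r$ in a $k$-critical graph $G$, and let $B$ be the set of their neighbors. Then $(r-1)|A|\le\sum_{v\in B}(\ex(v)+1)$.
\end{coro}
\begin{proof}
Otherwise Lemma \ref{lem:KR} applies to $F=G[A\cup B]$ with $f=\max\{0,\deg_F-\ex\}$. Each vertex of the resulting graph $H$ must have $f(v)>0$, so $H$ is colorable from lists of sizes $\deg_H(v)-\ex(v)$. Hence a coloring of $G-V(H)$ extends to $G$, a contradiction.
\end{proof}

The following rounding argument is from \cite{BD,LST}.

\begin{lemma}\label{lem:round}
Let $F_i$ $(i\in I)$ be finitely many finite sets of items, where item $y$ has a value $s(y)\in[0,r]$. Let $b_i$ be reals such that $s(\bigcup_{i\in I'}F_i)\ge\sum_{i\in I'}b_i$ for all $I'\subseteq I$. Then there are disjoint sets $A_i\subseteq F_i$ with $s(A_i)\ge b_i-r$.
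\end{lemma}
\begin{proof}
We may ignore indices with $b_i\le0$. By the max-flow min-cut theorem, the values can be divided so that each $i$ receives $b_i$ from the items of $F_i$. By shifting value around cycles, we may assume that the pairs $iy$ carrying positive value form a forest. Root each tree at an index and give each item wholly to its parent. An index loses only the share that came from its own parent.
\end{proof}

The last lemma of this section is asymptotic as $r\to\infty$. Let $\mathcal Q$ be a family of disjoint cliques of order at most $r+1$ in $G$. Let $d'(y)$ be the number of neighbors of $y$ in those members of $\mathcal Q$ that do not contain $y$. We say that $y$ \emph{touches} a subset of $Q\in\mathcal Q$ if $y\notin Q$ and $y$ has a neighbor in that subset.

\begin{lemma}\label{lem:cells}
Suppose that each $Q\in\mathcal Q$ contains $\Omega(r)$ disjoint sets of size $O(1)$, called \emph{cells}, whose vertices each have at most $r^{0.99}$ neighbors outside $Q$. Let $H\supseteq\bigcup\mathcal Q$ be a set of vertices of degree at most $r^2$. For large $r$, one cell can be chosen in each $Q$ so that:
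\begin{enumerate}
\item[(a)] no edge joins two chosen cells;
\item[(b)] each $y\in H$ touches at most $1000+r^{-0.99}d'(y)$ chosen cells;
\item[(c)] if all vertices of cells have only $O(1)$ neighbors outside their cliques, then each $y\in H$ with $d'(y)\le r^{0.99}$ touches at most one chosen cell.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep each cell independently with probability $p=r^{-0.995}$. A clique keeps fewer than $r^{0.004}$ cells with probability $O(r^{-5})$. If $q$ is the least integer exceeding the bound in (b), then $y$ touches at least $q$ kept cells with probability at most $(epd'(y)/q)^q=O(r^{-5})$. Each of these events shares a cell with at most $r^3$ others, so the Local Lemma lets us avoid them all.

Say that two kept cells conflict if an edge joins them. Under the hypothesis of (c), say also that they conflict if some $y\in H$ with $d'(y)\le r^{0.99}$ touches both. Such a vertex $y$, and in particular any vertex of a cell, touches at most 1001 kept cells. So the conflict graph has maximum degree $O(1)$, and Haxell's theorem completes the proof.
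\end{proof}

\section{$k$-Ore Graphs}\label{sec:ore}

In Sections \ref{sec:ore}--\ref{sec:dis} we assume $k\ge5$ and write
\[a:=r^2+r-2,\qquad b:=2r,\qquad m:=\lfloor r/2\rfloor-1,\qquad \sigma(H):=k(k-3)-\rho(H).\]
Thus $\rky(H)=a|V(H)|-b|E(H)|$, $k(k-3)=a-b$ and $b-3\le P\le b-1$. Theorem \ref{thm:all} says that $\sigma(G)\ge P$. For a $k$-critical graph $G$ that is not $k$-Ore, Theorem \ref{thm:KY} gives
\begin{equation}\label{eq:brooks}
\sigma(G)\ge P+1-\varepsilon n+\delta\tau(G).
\end{equation}
The parameter $\tau$ is monotone and is superadditive over vertex-disjoint subgraphs. Deleting a vertex or an edge lowers it by at most one. In particular, an Ore composition $H$ of $H_1$ and $H_2$ satisfies
\begin{equation}\label{eq:comp}
\tau(H)\ge\tau(H_1)+\tau(H_2)-2\qquad\text{and}\qquad\sigma(H)\ge\sigma(H_1)+\sigma(H_2)-2\delta.
\end{equation}

\begin{lemma}\label{lem:oretau}
If $H$ is $k$-Ore, then $\tau(H)\ge3$ and $\sigma(H)\ge2\delta$. If also $H\ne K_k$, then $\sigma(H)\ge3\delta+\varepsilon$.
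\end{lemma}
\begin{proof}
Suppose $H$ is built from $q$ copies of $K_k$. As $\tau(K_k)=3$, (\ref{eq:comp}) gives $\tau(H)\ge q+2$. Hence $\sigma(H)\ge2\delta+q(\delta-k\varepsilon)$, and the lemma follows from $\delta\ge(2k+1)\varepsilon$.
\end{proof}

Following \cite{GLP}, an \emph{emerald} of $H$ is a copy of $K_r$ whose vertices all have degree $r$ in $H$. A \emph{diamond} is a copy of $K_k-uv$ whose vertices other than $u,v$ have degree $r$ in $H$.

\begin{lemma}[{\cite[Lemmas 3.4 and 3.5]{GLP}}]\label{lem:gem}
Let $H$ be $k$-Ore. Each vertex of $H$ is avoided by some diamond or emerald of $H$. If $H\ne K_k$, then each copy of $K_r$ in $H$ is disjoint from some diamond or emerald of $H$.
\end{lemma}

The next lemma shows that the parts of a $k$-Ore graph without large cliques meet many edges.

\begin{lemma}\label{lem:oredense}
Let $H$ be $k$-Ore, $v\in V(H)$ and $X\subseteq V(H)-v$. Then at least $\frac k2|X|-\frac r2\tau(H[X])$ edges of $H-v$ have an end in $X$.
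\end{lemma}
\begin{proof}
Suppose $H=K_k$ and $|X|=s\le r$. The number of edges in question is $\frac k2s-\frac s2(s-r+2)$, and $\tau(H[X])=\max\{0,s-r+2\}$, so the bound holds. Now let $H$ be an Ore composition of $k$-Ore graphs $H_1$ and $H_2$, with $x,y,z$ as in the definition. Put $X_1=X\cap V(H_1)$ and $X_2=X-X_1$.

If $v\in V(H_1)$, apply induction to $(H_1,v,X_1)$ and $(H_2,z,X_2)$. The edges counted, other than $xy$, are distinct edges of $H-v$ meeting $X$. None of them joins $\{x,y\}$ to $H_2-z$. If at most one of $x,y$ is in $X$, then $H_1[X_1]=H[X_1]$; if $xy$ was counted, we replace it by an edge from its end in $X$ to $H_2-z$. If both are in $X$, we lose the edge $xy$ and at most $r/2$ from the change in $\tau$, but we gain at least $r$ edges from $\{x,y\}$ to $H_2-z$.

If $v\notin V(H_1)$, apply induction to $(H_1,x,X_1-x)$ and $(H_2,v,X_2)$. The edges counted correspond to distinct edges of $H-v$ meeting $X$. If $x\in X$, add the at least $r-1\ge k/2$ edges of $H_1-xy$ at $x$.
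\end{proof}

\section{Critical Extensions}\label{sec:ext}

In Sections \ref{sec:ext}--\ref{sec:dis}, $G$ is a counterexample to Theorem \ref{thm:all} with the fewest vertices. Thus $\sigma(G)<P$. Every $k$-critical graph $H$ with fewer vertices has $\sigma(H)\ge2\delta$, and $\sigma(H)\ge P$ unless $H$ is $k$-Ore.

Call $R\subseteq V(G)$ \emph{large} if $k\le|R|<n$. For any $R\subseteq V(G)$ put $\gap(R):=\rho(R)-\rho(G)$.

\begin{defn}
Let $\phi$ be a coloring of a large set $R$. Replace $R$ by a clique $\{x_1,\dots,x_r\}$, and join $x_i$ to each vertex outside $R$ that sees color $i$. The new graph has no coloring, so it has a $k$-critical subgraph $W$, and $|V(W)|<n$. Let $X=V(W)\cap\{x_1,\dots,x_r\}$ and $s=|X|$. We call $R'=R\cup(V(W)-X)$ an \emph{extension} of $R$. It is \emph{spanning} if $R'=V(G)$. Its \emph{incompleteness} is
\[j:=e(R')-e(R)-|E(W)|+\binom s2.\]
\end{defn}

Here $R'\ne R$, and $s\ge1$ because $G$ is critical. Represent each edge of $W$ not inside $X$ by an edge of $G$ that gave rise to it. Then $j$ is the number of remaining edges of $G[R']$ not inside $R$, plus the number of non-edges of $W[X]$.

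Suppose the extension is spanning and $X=\{x_i\}$. Then
\begin{equation}\label{eq:class}
\text{color class $i$ contains at least two boundary vertices and meets all but at most $j$ edges leaving $R$.}
\end{equation}
Indeed, if it contained just one boundary vertex, $W$ would be isomorphic to a proper subgraph of $G$.

Put $c_s:=\rky(K_s)-k(k-3)$. Direct calculation and concavity in $s$ give
\[c_1=b,\qquad c_2=a,\qquad c_s\ge a+2\ \ (3\le s\le r-1),\qquad c_r=r^2-r+2=a+4-b.\]

\begin{lemma}\label{lem:ext}
Every extension satisfies
\begin{equation}\label{eq:ext}
\gap(R)\ge\gap(R')+\sigma(W)+c_s+bj-s\delta\ge\gap(R')+b(j+1).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality follows from $\rky(R')=\rky(R)+\rky(W)-\rky(K_s)-bj$, together with $|R'|\le|R|+|V(W)|$ and $\tau(R')\ge\tau(R)+\tau(W)-s$. The second holds because $\sigma(W)\ge2\delta$ and $s\delta<\frac12$.
\end{proof}

\section{Edge-Additions}\label{sec:add}

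\begin{defn}
An \emph{$h$-edge-addition} is a set $S$ of at most $h$ non-edges of $G$ such that $G+S$ has a $k$-critical subgraph $H$ with $V(H)\ne V(G)$.
\end{defn}

There is no $0$-edge-addition. We show in this section that there is no $m$-edge-addition.

\begin{lemma}\label{lem:cut}
$G$ has no 2-vertex cutset.
\end{lemma}
\begin{proof}
Otherwise $G$ is an Ore composition of two smaller $k$-critical graphs, which are not both $k$-Ore. Then (\ref{eq:comp}) gives $\sigma(G)\ge P+2\delta-2\delta$, a contradiction.
\end{proof}

The choice of added edges in the next proof is from \cite{KY}.

\begin{lemma}\label{lem:good}
Let $0\le h\le m$, and suppose there is no $h$-edge-addition. Then every large set $R$ has an extension that satisfies $j\ge h$ if it is spanning with $s=1$. Moreover, $\gap(R)\ge\min\{(h+1)b,\,r^2-r\}$.
\end{lemma}
\begin{proof}
At least $r\ge2h$ edges leave $R$. If some $u\in R$ meets all but at most $h$ of them, join $u$ to every other boundary vertex. Otherwise, choose $h$ disjoint pairs of these edges so that the two edges of each pair have different ends in $R$, and join those ends. (The pairs exist because a complete multipartite graph of order $N$ with largest part $p$ has a matching of size $\min\{\lfloor N/2\rfloor,N-p\}$.)

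We added at most $h$ edges to $G[R]$, so the result has a coloring. In both cases, a color class with two boundary vertices misses at least $h$ of the edges leaving $R$. By (\ref{eq:class}), an extension from this coloring is as required.

The bound on $\gap(R)$ follows from (\ref{eq:ext}) by downward induction on $|R|$. If the extension is not spanning, use $\gap(R)\ge\gap(R')$. If it is spanning, use $j\ge h$ when $s=1$, and $c_s-s\delta>r^2-r$ when $s\ge2$.
\end{proof}

\begin{lemma}\label{lem:emerald}
Suppose there is no $1$-edge-addition, and let $1\le h\le m$.
\begin{enumerate}
\item[(1)] If a copy $K$ of $K_r$ in $G$ has at most $h$ vertices of positive excess, then adding at most $h$ edges to $G$ creates a $K_k$.
\item[(2)] Suppose there is no $h$-edge-addition, and consider a spanning extension in which $W$ is $k$-Ore. If $s=1$, then $j>h$. If $s=r$ and $j=0$, then $W=K_k$.
\end{enumerate}
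\end{lemma}
\begin{proof}
(1) Let $x,y\in K$ have degree $r$, and let $p,q$ be their respective neighbors outside $K$. If $p\ne q$, then $G-x-y+pq$ has a coloring. Two colors are absent from $K-x-y$, and $p,q$ have different colors, so the coloring extends to $G$. Hence all vertices of $K$ of degree $r$ have the same outside neighbor. Join this neighbor to the rest of $K$.

(2) Note that $W[X]$ is complete if $j=0$. So if either assertion fails, Lemma \ref{lem:gem} gives a diamond or emerald of $W$ disjoint from $X$, and this is a subgraph of $G$. A diamond gives a $1$-edge-addition, since $n>k$. An emerald has at most $j\le h$ vertices of positive excess in $G$, so (1) gives an $h$-edge-addition.
\end{proof}

\begin{lemma}\label{lem:noadd}
$G$ has no $m$-edge-addition.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $i\le m$ be least such that there is an $i$-edge-addition. Choose such an $S$, together with $H$, so that $R=V(H)$ is as small as possible. Then $|S|=i$ and $S\subseteq E(H)$. Comparing $G[R]$ with $H$, and using Lemma \ref{lem:good} with $h=i-1$, we get
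\begin{equation}\label{eq:add}
ib\le\gap(R)<P-\sigma(H)+i(b+\delta)<(i+1)b\le r^2.
\end{equation}
An edge of $G[R]$ outside $H$ would lower the upper bounds by $b$, so $G[R]=H-S$.

Consider any extension of $R$. It is spanning, since otherwise Lemma \ref{lem:good} and (\ref{eq:ext}) give $\gap(R)\ge ib+b$. Also $s\in\{1,r\}$, since $a-\frac12>r^2$.

Suppose $s=r$. Then $\gap(R)\ge r^2-r+\frac32+\sigma(W)+bj$. By (\ref{eq:add}), $r$ is even and $i=m$. Also $r\ne4$, as in that case $P+b+\delta<13.5$. Hence $i\ge2$. Comparison with (\ref{eq:add}) further gives $\sigma(H)+\sigma(W)+bj<r$, so $H$ and $W$ are $k$-Ore and $j=0$. By Lemma \ref{lem:emerald}(2), $W=K_k$, so $|R|=n-1$. Now (\ref{eq:brooks}) gives
$\sigma(G)\ge P+1+\sigma(H)-\varepsilon-i\delta>P$, a contradiction.

Thus every extension is spanning with $s=1$, and $j\le i-1$ by (\ref{eq:ext}) and (\ref{eq:add}). By (\ref{eq:class}) we have the following.
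\begin{itemize}
\item[$(*)$] In every coloring of $R$, some color class contains at least two boundary vertices and meets all but at most $i-1$ edges leaving $R$.
\end{itemize}
Lemma \ref{lem:good} provides an extension with $j=i-1$. For it, (\ref{eq:ext}) and (\ref{eq:add}) give $\sigma(H)+\sigma(W)<P+(i+1)\delta$. If $i=1$, then $\sigma(H)<P$ because $\sigma(W)\ge2\delta$. If $i\ge2$, then $W$ is not $k$-Ore by Lemma \ref{lem:emerald}(2), and again $\sigma(H)<P$. Therefore $H$ is $k$-Ore.

\medskip\noindent\emph{Case 1: $H=K_k$.}
For $pq\in S$, color $R$ so that only $p$ and $q$ share a color. By $(*)$, at most $i-1$ edges leave $R$ from $R-\{p,q\}$. If $i=1$, this contradicts Lemma \ref{lem:cut}, so $i\ge2$. At least $r\ge2i+2$ edges leave $R$. Two disjoint edges in $S$ would allow only $2i-2$, and if $S$ were a triangle it would allow only $6$. So $S$ is a star, with center $p$ say. Each of its $i$ leaves has a neighbor outside $R$. The bound $i-1$, applied to each edge of $S$, shows that each leaf has exactly one such neighbor and that the other vertices of $R-p$ have none. Thus $R-p$ is an emerald of $G$, and Lemma \ref{lem:emerald}(1) gives a $1$-edge-addition, a contradiction.

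\medskip\noindent\emph{Case 2: $H$ is an Ore composition of $k$-Ore graphs $H_1$ and $H_2$.}
Let $x,y,z$ be as in the definition. We have $S\subseteq E(H_1)$, since otherwise adding $xy$ and $S\cap E(H_1)$ creates the smaller graph $H_1$ with at most $i$ edges.

Suppose $i\ge2$. By Lemma \ref{lem:gem}, and since there is no $1$-edge-addition, $H_2$ has an emerald $K$ avoiding $z$. Its vertices have degree $r$ in $G[R]$, and by $(*)$ at most $i$ of them are boundary vertices. By Lemma \ref{lem:emerald}(1), adding at most $i$ edges creates a $K_k$. This contradicts the choice of $H$.

Suppose $i=1$. By $(*)$, all boundary vertices have the same color in each coloring of $R$. By Lemma \ref{lem:cut} there are boundary vertices $p\in V(H_1)-\{x,y\}$ and $q\in V(H_2)-z$. Fix a coloring $\phi$ of $R$, and let $F=G[(V(H_2)-z)\cup\{x,y\}]$. Every coloring of $F$ gives $x$ and $y$ different colors. After its colors are renamed to agree with $\phi$ on $x$ and $y$, it can replace $\phi$ on $F$, so it gives $q$ the color $\phi(p)$. The other $r-2\ge2$ colors can be permuted freely, so $\phi(p)\in\{\phi(x),\phi(y)\}$; say $\phi(p)=\phi(x)$. Then $F+xq$ has no coloring, which again contradicts the choice of $H$.
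\end{proof}

\section{Identification}\label{sec:id}

Let $Z$ be a set of $\tau(G)$ vertices that meets every $K_{k-2}$ in $G$. Let $Y\supseteq Z$ be maximal subject to $e(Y)\ge\frac k2(|Y|-|Z|)$. Then
\begin{equation}\label{eq:Y}
\rky(Y)\le rk\,\tau(G)-2|Y|.
\end{equation}

\begin{lemma}\label{lem:absorb}
If $H$ is $k$-Ore and $H-v$ is a subgraph of $G$, then $V(H)-v\subseteq Y$.
\end{lemma}
\begin{proof}
The set $X=V(H-v)-Y$ contains no $K_{k-2}$. By Lemma \ref{lem:oredense}, $e(Y\cup X)\ge e(Y)+\frac k2|X|$, so $X$ is empty by the maximality of $Y$.
\end{proof}

Call a vertex \emph{rich} if it is outside $Y$ and has at least $r/2$ neighbors in $Y$. Let $A$ be the set of vertices of degree $r$ outside $Y$ that have no neighbor in $Y$ and no rich neighbor.

\begin{lemma}\label{lem:indep}
No vertex of $A$ has a neighbor of degree $r$.
\end{lemma}
\begin{proof}
Suppose $x\in A$ has a neighbor $y$ of degree $r$. Neither $x$ nor any neighbor of $x$ is in $Z$, so $x$ lies in no $K_{k-2}$. Hence $x$ has nonadjacent neighbors $u,w$ different from $y$. Delete $x$ and identify $u$ and $w$ into a vertex $v$. A coloring of the new graph would extend to $G$, so this graph has a $k$-critical subgraph $H$. We have $v\in V(H)$ because $G$ is critical, and $y\notin V(H)$ because $y$ now has degree less than $r$.

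If $H$ were $k$-Ore, then all neighbors of $v$ in $H$ would lie in $Y$ by Lemma \ref{lem:absorb}, and $u$ or $w$ would be rich. So $\sigma(H)\ge P>\sigma(G)$. The set $R=(V(H)-v)\cup\{u,w\}$ is large, avoids $x$ and $y$, and has $\rho(R)\le\rho(H)+a+\varepsilon+\delta$. Therefore
\begin{equation}\label{eq:id}
\gap(R)<a+\varepsilon+\delta.
\end{equation}
By Lemma \ref{lem:noadd} we may take the extension of $R$ given by Lemma \ref{lem:good} with $h=m$. It is spanning, since otherwise $\gap(R)\ge r^2-r+b=a+2$. Thus $x,y\in V(W)-X$. We compare (\ref{eq:ext}) with (\ref{eq:id}) for each $s$.

If $s=1$, then $j\ge m$, and by Lemma \ref{lem:emerald}(2) either $j\ge m+1$ or $\sigma(W)\ge P$. So $\gap(R)\ge(m+1)b+P-\delta\ge a+1-\delta$, which is too large.

If $s=2$, then $\sigma(W)<3\delta+\varepsilon$, so $W=K_k$ by Lemma \ref{lem:oretau}. But then $W-X$ is a $K_{k-2}$ containing $x$.

If $3\le s\le r-1$, then $\gap(R)\ge a+\frac32$, which is too large.

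If $s=r$, then $\sigma(W)+bj<b-3\le P$. So $W$ is $k$-Ore and $j=0$, and $W=K_k$ by Lemma \ref{lem:emerald}(2). But then $W-X$ has only one vertex.
\end{proof}

\section{Discharging}\label{sec:dis}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $v\notin Y$ let $\mu(v)=\ex(v)+|N(v)\cap Y|$, and give $v$ the charge $r\mu(v)-(r-2)$. The total charge is $\rky(Y)-\rky(G)$. Let $B$ be the set of neighbors of $A$. By Lemma \ref{lem:indep}, $A$ is independent and every vertex of $B$ has positive excess. No vertex of $B$ is rich or in $Y$.

\medskip
\textbf{(R1)} Each rich vertex sends $r-2+\frac2k$ to each neighbor $v\notin Y$ with $\mu(v)=0$.

\textbf{(R2)} Each $v\in B$ gives up $(1-\frac1k)(\ex(v)+1)$, and the total is divided equally among $A$.
\medskip

We check that every vertex outside $Y$ ends with charge at least $\frac2k$. A rich vertex $v$ has at most $\mu(v)$ neighbors outside $Y$, and $\mu(v)\ge r/2$. So it keeps at least $\mu(v)(2-\frac2k)-(r-2)>1$. A vertex $v\in B$ keeps at least $r\ex(v)-(r-2)-(1-\frac1k)(\ex(v)+1)\ge\frac2k$. Any other vertex with $\mu\ge1$ keeps at least 2. A vertex with $\mu=0$ starts with $-(r-2)$. Either it receives charge by (R1), or it lies in $A$ and, by Corollary \ref{cor:KR}, receives at least $(1-\frac1k)(r-1)=r-2+\frac2k$.

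With (\ref{eq:Y}), this gives $\rky(G)\le rk\,\tau(G)-2n/k$. Since $\sigma(G)<P$, (\ref{eq:brooks}) gives $\tau(G)<\varepsilon n/\delta$. Hence
\[\rho(G)\le\left(\frac{2rk^2+1}{k^4}-\frac2k\right)n<0.\]
This contradicts $\rho(G)>k(k-3)-P>0$.
\end{proof}

\section{Covering by Cliques}\label{sec:cover}

We now turn to Theorem \ref{thm:sharp}. In this section $t$ is fixed, $r$ is large, and $G$ is a $k$-critical graph with
\[D:=\sum_v\ex(v)\le tn.\]
We show that most of $G$ is covered by disjoint cliques of order $r-O(1)$. The first lemma uses random coloring and dense decomposition in the manner of Molloy and Reed \cite{MR}, with a peeling procedure similar to that of Kelly and Postle \cite{KP}.

\begin{lemma}\label{lem:blocks}
There are disjoint sets, called \emph{blocks}, that cover all but $o(n)$ vertices, such that each block $U$ has $|U|\le r+\sqrt r+1$, and each $v\in U$ has $\ex(v)\le\sqrt r$ and at least $r-2r^{0.98}$ neighbors in $U$.
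\end{lemma}
\begin{proof}
Let $G_0$ be induced by the vertices of excess at most $\sqrt r$. It omits $o(n)$ vertices and $O(\sqrt r\,n)$ edges of $G$. Let $\emptyset\ne H\subseteq V(G_0)$. Call $v\in H$ \emph{good} if it has at most $r/10$ neighbors in $G$ outside $H$. Call $v\in H$ \emph{sparse} if it has at least $r^{1.9}$ nonadjacent pairs of good neighbors.

\begin{claim}
There is a nonempty set $X\subseteq H$ with no sparse vertex such that each vertex of $X$ has fewer than $r^{0.6}$ neighbors in $H-X$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. Working backwards, we can order $H$, with the sparse vertices last, so that every other vertex has at least $r^{0.6}$ later neighbors. Color $G-H$. Activate each good vertex for each color independently with probability $q=r^{-1.1}/10$. A vertex takes the color $\alpha$ if $\alpha$ is the least color for which it is activated, it does not see $\alpha$ in $G-H$, and none of its neighbors is activated for $\alpha$.

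For a non-sparse vertex, the probability that half of its later neighbors are colored is at most $e^{-\sqrt r}$. Now let $v$ be sparse. For each nonadjacent pair of good neighbors, at least $0.8r$ colors are seen in $G-H$ by neither vertex. By averaging, there are at least $r/2$ colors that are each available in this sense to at least $r^{1.9}/2$ pairs.

Reveal the activations one color at a time, and let $\alpha$ be one of these colors. If at most $r^{0.9}/5$ neighbors of $v$ have been activated so far, then at least $r^{1.9}/4$ of the pairs for $\alpha$ contain no activated vertex. Such a pair $x,y$ takes $\alpha$ if $x$ and $y$ are the only vertices of $N(v)\cup N(x)\cup N(y)$ activated for $\alpha$. These events are disjoint, so $\alpha$ is repeated in $N(v)$ with conditional probability at least $\frac14r^{1.9}q^2(1-q)^{4r}\ge r^{-0.3}/500$. The expected number of neighbors of $v$ that are ever activated is at most $0.11r^{0.9}$. By the Chernoff bound and comparison with a binomial variable, more than $\sqrt r$ colors are repeated in $N(v)$ with probability at least $1-e^{-\sqrt r}$.

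Each bad event depends only on the activations within distance two in $G[H]$, so the Local Lemma avoids them all. The rest of $H$ can then be colored greedily in order, a contradiction.
\end{proof}

Starting from $H=V(G_0)$, repeatedly remove a set given by the claim. This partitions $V(G_0)$, and only $O(r^{0.6}n)$ edges of $G$ lie inside no part. So all but $O(r^{-0.4}n)$ vertices are good at the time they are removed. Only $O(r^{1.6}n)$ three-vertex paths of $G_0$ use such an edge or one of these exceptional vertices. No vertex is sparse when removed, so $G_0$ has $O(r^{1.9}n)$ induced three-vertex paths.

Call an edge $uv$ of $G_0$ \emph{tight} if $|N_{G_0}[u]\triangle N_{G_0}[v]|\le r^{0.95}$. These sizes sum to twice the number of induced three-vertex paths, so all but $O(r^{0.95}n)$ edges of $G$ are tight. Hence all but $o(n)$ vertices meet at least $r-r^{0.98}$ tight edges. For each such vertex $v$, let $U(v)$ consist of $v$ and its neighbors along tight edges. Take as blocks a maximal disjoint family of these sets. They have the required sizes and degrees, and $O(r^{1.98})$ edges leave each of them. If $U(w)$ meets a block, then $w$ has at least $r/2$ neighbors in that block. So each of the $O(n/r)$ blocks accounts for only $O(r^{0.98})$ uncovered vertices $w$.
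\end{proof}

\begin{lemma}\label{lem:cliques}
For every $\eta>0$ there is $J=J(t,\eta)$ such that, for large $r$, all but $\eta n$ vertices are covered by disjoint cliques of order at least $r+1-J$.
\end{lemma}
\begin{proof}
Call a vertex \emph{close} to a block if it has at least $0.9r$ neighbors there. Let $C$ be a large integer. Discard each block that has total excess more than $Cr/200$, or that has more than $C$ close vertices of excess greater than $r/10$. A vertex $y$ with $\ex(y)>r/10$ is close to at most $13\ex(y)/r$ blocks, so at most $213D/(Cr)$ blocks are discarded. Fix $C$ so that they cover at most $\eta n/3$ vertices.

For a remaining block $U$, let $U^+\supseteq U$ be the set of close vertices of excess at most $r/10$. The sets $U^+$ are disjoint.

Suppose $U^+$ contains $2C+2$ disjoint nonadjacent pairs. Color all of $G$ except $U$ and these pairs. Each vertex of a pair has at most $r/5$ neighbors outside $U$, so we can make the pairs monochromatic. Each pair is complete to all but $(0.2+o(1))r$ vertices of $U$. Hence all but $0.41r$ vertices of $U$ are complete to at least $C+1$ pairs. At least $r/2$ of those vertices are uncolored and have excess at most $C$. Coloring them last, we can finish greedily, because every other vertex of $U$ has at least $r/3$ neighbors among them. This is a contradiction.

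So $U^+$ contains a clique $Q$ that omits at most $4C+2$ of its vertices. Put $j_Q=r+1-|Q|=O(r^{0.98})$. Call $v\in Q\cap U$ \emph{typical} if $\ex(v)\le C$. There are at least $0.99r$ typical vertices, and each has between $j_Q$ and $j_Q+C$ neighbors outside $Q$. All but $5C+2$ vertices outside $Q$ are not close to $U$, and so have at least $r/20$ typical non-neighbors in $Q$.

Call $Q$ \emph{short} if $j_Q>J$. It suffices to show that the short cliques cover at most $\eta n/3$ vertices. Suppose not, so that $\Sigma:=r\sum_{Q\text{ short}}j_Q\ge J\eta n/3$. Put $L=2C+2$ and $g=L(C+1)$, and fix an even integer $M>C+1001g$.

Let $\Gamma$ be the graph of edges that leave a short clique from one of its typical vertices. It has at least $0.49\Sigma$ edges. Repeat the following two operations for as long as possible. Delete a vertex $y$ of current degree at most $2\ex(y)+4000g$. If fewer than $r/10$ typical vertices of a short clique remain, delete them. For $J\ge C$ this removes at most $(2t+4000g)n+\Sigma/5$ edges. So for large $J$ a nonempty graph $\Gamma'$ remains.

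Let $\mathcal Q$ be the family of short cliques with a typical vertex in $\Gamma'$, and let $H=V(\Gamma')\cup\bigcup\mathcal Q$. All vertices of $H$ have degree at most $2r$. In the notation of Lemma \ref{lem:cells}, each $y\in H-\bigcup\mathcal Q$ has $d'(y)>2\ex(y)+4000g$.

Call a pair of typical vertices of $Q\in\mathcal Q$ \emph{separated} if at least $L$ vertices of $H-Q$ are adjacent to exactly one of them. A typical $v\in Q\cap V(\Gamma')$ has $40L$ neighbors in $H-Q$ that each have at least $r/20$ typical non-neighbors in $Q$. By double counting, $v$ lies in at least $r/50$ separated pairs. There are at least $r/10$ such $v$, so $Q$ contains $\Omega(r)$ disjoint separated pairs. Group them into cells of $M$ vertices, and choose one cell in each $Q$ by Lemma \ref{lem:cells}. Designate $C+1$ of the pairs in each chosen cell.

For a designated pair $u,v$ and a partial coloring, let $f(\alpha)$ be the number of neighbors of $u$ of color $\alpha$ minus the corresponding number for $v$. Color $G-H$. Then color $H-\bigcup\mathcal Q$, then the non-typical vertices of $\bigcup\mathcal Q$, and then the typical vertices outside the chosen cells. In doing so, obey the following rule for each designated pair:
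\begin{quote}
if $y$ is adjacent to exactly one vertex of the pair and currently $\|f\|_1\le L$, then $y$ avoids the colors in the support of $f$.
\end{quote}
The rule forbids at most $g(1000+r^{-0.99}d'(y))$ colors at $y$. In the three stages, $y$ has at least $d'(y)$, $0.99r$ and $M$ uncolored neighbors respectively. In each case this exceeds $\ex(y)$ plus the number of forbidden colors, so the procedure succeeds. Each vertex of $H$ adjacent to exactly one of $u,v$ raises $\|f\|_1$ by one if $\|f\|_1\le L$, and otherwise lowers it by at most one. So at the end $\|f\|_1\ge L$.

Only the chosen cells remain, and no edge joins two of them. A vertex of a cell has at most $r+C-M+1$ colored neighbors, so it has at least $M-C-1$ available colors. A subset of the cell that violates Hall's condition therefore omits at most $C$ vertices, and so contains a designated pair. But at most $r+C-M+1-L/2=r-M$ colors are seen by both vertices of that pair, so together they have at least $M$ available colors. Hence every cell can be colored, a contradiction.
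\end{proof}

\section{The Sharp Bound}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. We may assume $\eta<1$. Let $G$ be a counterexample, and let $Z$ be a set of $\tau_t(G)$ vertices such that $G-Z$ has clique number at most $k-t$. Then
\begin{equation}\label{eq:D}
D+k|Z|<(t-1-\eta)n.
\end{equation}
We will find a nonempty set of \emph{live} vertices, color the rest of $G$, and extend this coloring after some local changes. The live cliques are colored last. To make room for them, we give equal colors to nonadjacent pairs among their common neighbors. Enough such pairs exist by an allocation argument, in the spirit of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}.

Choose constants, from right to left and with $C,C_1$ integers, so that
\[1/r\ll\gamma\ll\xi\ll\beta\ll\theta\ll1/C_1\ll1/C\ll\eta,\,1/t.\]
Implicit constants may depend on all of these except $r$.

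\subsection{Cores and live vertices}

Apply Lemma \ref{lem:cliques}, and discard the cliques that have total excess more than $Cr$ or more than $C$ vertices in $Z$. By (\ref{eq:D}), we may assume that the remaining cliques cover all but $\eta n/(8t)$ vertices. Each such clique $K$ has $|K|\ge r+1-C$, and at most $3Cr$ edges leave it.

Remove from $K$ the vertices of $Z$ and the vertices of excess more than $\xi r$. At most $3C/\beta$ vertices $y\notin K$ have at least $\beta r$ neighbors in $K$. For each of them, declare \emph{special} $C_1$ of the remaining vertices of $K$ that are nonadjacent to $y$, or all such vertices if there are fewer. Remove the special vertices as well. What is left is the \emph{core} $Q$ of $K$.

Write $|Q|=r+1-j$, where $j=j_Q$. Then $j\ge t$, and $j$ is bounded by a constant that does not depend on $\gamma$. Each $v\in Q$ has $j+\ex(v)$ neighbors outside $Q$. The vertices of $Q$ and its special vertices have at most $2\xi r$ neighbors outside $Q$. Call $v\in Q$ \emph{typical} if it has at most $C_1$ neighbors outside $K$; in that case $\ex(v)\le C_1$. All but $3Cr/C_1$ vertices of $Q$ are typical.

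A vertex $y\notin Q$ is \emph{heavy} for $Q$ if it has at least $\beta r$ neighbors in $Q$. A \emph{hub} is a vertex that is heavy for some core. No hub lies in a core. All vertices of $K-Q$ are heavy for $Q$, and a special vertex is heavy only for its own core.

Let $V_0$ be the set of vertices in no core, so $|V_0|\le\eta n/(7t)$. Call $y\in V_0-Z$ \emph{eligible} if $\ex(y)\le r/\gamma$. For $y\in V_0$, let $\pi(y)$ be $1$ plus $\gamma$ times the number of neighbors of $y$ in cores.

\begin{defn}
A \emph{state} consists of a family $\mathcal Q$ of cores and a set $Y$ of eligible vertices, with the following property: each core $Q\notin\mathcal Q$ contains a set $B_Q$ of at least $\beta r$ typical vertices in which every $y\in Y$ has at most $|B_Q|/4$ neighbors. The cores in $\mathcal Q$, their vertices, and the vertices of $Y$ are \emph{live}. All other cores and vertices are \emph{dead}.
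\end{defn}

For $v$ in a live core, let $\ell(v)$ be the number of its neighbors that lie in no live core. For $y\in Y$, let $d^*(y)$ be the number of its neighbors in cores that are live or for which $y$ is heavy. Put $\lambda=t-1-\eta/2$ and
\[s(y):=d^*(y)-\ex(y)-\pi(y),\qquad
\Phi:=\sum_{v\in\bigcup\mathcal Q}\bigl(\lambda-\ex(v)-\ell(v)\bigr)+\sum_{y\in Y}s(y).\]

Consider the state in which all cores and all eligible vertices are live. At most $|Z|+\gamma D/r$ vertices are dead, and a dead vertex $y$ has at most $r+\ex(y)$ neighbors in cores. Also $\sum_y\pi(y)\le|V_0|+\eta n/8$, by the choice of $\gamma$. So by (\ref{eq:D}) this state has
\[\Phi\ge\lambda(n-|V_0|)-D-r|Z|-\gamma D-|V_0|-\eta n/8>0.\]
Fix a state that maximizes $\Phi$. It has at least one live vertex. Deleting a vertex from $Y$ gives another state, so $0\le s(y)\le r$ for all $y\in Y$. Every special vertex of a live core is in $Y$. Indeed, it is eligible and has at most $2\xi r\le\beta r/4$ neighbors in dead cores, so adding it would give a state with larger $\Phi$.

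\subsection{Allocating the hubs}

Let $Q\subseteq K$ be a live core. For $v\in Q$, let $d_0(v)$ count its dead neighbors, $d_1(v)$ its neighbors in $Y$ that are heavy for $Q$, and $d_2(v)$ its neighbors in other live cores. Put
\[w(v):=\ex(v)+d_0(v)+d_1(v)-d_2(v).\]
Every vertex of $K-Q$ is counted by $d_0$ or $d_1$. Since $|K-Q|\ge j-C$ and $d_2(v)\le C+\ex(v)$, we have $j-2C\le w(v)\le j+2\ex(v)$. So the average $\bar w_Q$ of $w$ over $Q$ is at most $j+3C$. Put $w_Q=\bar w_Q+\eta/8$. By Markov's inequality for $w-j+2C$, a proportion at least $\eta/(41C)$ of $Q$ has $w(v)\le w_Q$. Hence the set $B^0$ of typical vertices with $w(v)\le w_Q$ has size at least $\eta r/(100C)$.

Let $F$ be a maximal set of live vertices outside $K$ that has at least $\theta^{|F|}|B^0|$ common neighbors in $B^0$. Let $B_Q$ be the set of these common neighbors. Then $|F|\le C_1$, so $|B_Q|\ge\beta r$. Thus the vertices of $F$ are heavy for $Q$ and lie in $Y$. By maximality,
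\begin{equation}\label{eq:spread}
\text{every live vertex outside $K\cup F$ has fewer than $\theta|B_Q|$ neighbors in $B_Q$.}
\end{equation}
Put $F_Q=F\cup(K\cap Y)$. This set is complete to $B_Q$, and $|F_Q|\le j+C_1$.

The \emph{helpers} of $v\in B_Q$ are its live neighbors outside $K\cup F$. Let $f(v)$ be their number. We have $j+\ex(v)=d_0(v)+|F_Q|+f(v)$, as well as $d_1(v)\ge|F_Q|$ and $d_2(v)\le f(v)$. Therefore
\begin{equation}\label{eq:need}
w_Q-j\ge2\bigl(\ex(v)-f(v)\bigr)\qquad\text{for all }v\in B_Q.
\end{equation}

\begin{lemma}\label{lem:alloc}
There are disjoint sets $A_Q\subseteq F_Q$, for $Q\in\mathcal Q$, such that $A_Q$ contains the special vertices of $Q$ and $s(A_Q)\ge(w_Q-t+\eta/4)r$.
\end{lemma}
\begin{proof}
Let $\mathcal S\subseteq\mathcal Q$ and $F_{\mathcal S}=\bigcup_{Q\in\mathcal S}F_Q$. By (\ref{eq:spread}), $(\mathcal Q-\mathcal S,Y-F_{\mathcal S})$ is a state. In passing to it, the terms of $\Phi$ for $\bigcup\mathcal S$ and $F_{\mathcal S}$ disappear. The remaining terms decrease by one for each edge from some $v\in Q\in\mathcal S$ to a remaining live core, or to a remaining vertex of $Y$ that is not heavy for $Q$. There are at most $d_2(v)+\ell(v)-d_0(v)-d_1(v)$ such edges at $v$. Since $\Phi$ cannot increase,
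\[s(F_{\mathcal S})\ge\sum_{Q\in\mathcal S}|Q|(\bar w_Q-\lambda).\]
Lemma \ref{lem:round} gives disjoint sets $A_Q$ with
$s(A_Q)\ge|Q|(\bar w_Q-\lambda)-r=(w_Q-t+3\eta/8)r-O(1)$.
A special vertex of $Q$ lies in $F_Q$ and in no other $F_{Q'}$, so it can be added to $A_Q$.
\end{proof}

\subsection{Extending the coloring}

Put $M_0=(3C_1+1)(C_1+1)$, $g=M_0C_1$ and $M=C_1+1001g+1$. A \emph{cell} of a live core $Q$ consists of $M$ vertices of $B_Q$, of which $M_0$ are called \emph{principal} and have pairwise disjoint sets of helpers. The \emph{helpers of the cell} are the at most $g$ helpers of its principal vertices. By (\ref{eq:spread}), any $g$ helpers have at most $|B_Q|/4$ neighbors in $B_Q$. So $\Omega(r)$ disjoint cells can be found greedily in $B_Q$.

Choose one cell in each live core by Lemma \ref{lem:cells}, with $H$ the set of live vertices; part (c) of that lemma applies. From now on, ``cell'' means a chosen cell. Call $y\in Y$ \emph{weak} if it is not a hub and $d'(y)\le r^{0.99}$. Every live vertex that is not weak will obey the following rule.
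\begin{itemize}
\item[$(\dagger)$] A helper of a cell avoids the colors already given to helpers of that cell.
\end{itemize}
This forbids at most $g(1000+r^{-0.99}d'(y))=O(r^{0.01})$ colors at $y$. Since $G$ is critical, we can color the dead vertices. We now color the live vertices in four steps.

\medskip\noindent\emph{Step 1: the hubs in $Y$.}
A color $\alpha$ is \emph{admissible} for an uncolored hub $y\in Y$ if it is allowed by $(\dagger)$ and
\begin{enumerate}
\item[(i)] every neighbor of $y$ of color $\alpha$ lies in a dead core for which $y$ is heavy;
\item[(ii)] for each dead core $Q$ for which $y$ is heavy, at most $|B_Q|/4$ vertices of $B_Q$ see $\alpha$ outside $Q$.
\end{enumerate}
Condition (i) excludes at most $\deg(y)-d^*(y)=r-s(y)-\pi(y)$ colors. Condition (ii) excludes $O(1)$ colors, since $y$ is heavy for $O(1)$ cores and typical vertices have $O(1)$ neighbors outside their cores. As $\pi(y)\ge\gamma\beta r$, more than $s(y)$ colors are admissible at every moment of this step. For a special vertex of a live core, all but $3\xi r$ colors are admissible.

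Let $U$ consist of one uncolored hub, or of two nonadjacent ones, and let $\alpha$ be admissible for each member of $U$. We can give $U$ the color $\alpha$ after the following changes. Consider in turn the $O(1)$ dead cores $Q$ for which a member of $U$ is heavy. If some $u\in Q$ has color $\alpha$, exchange its color with that of a vertex $u'\in B_Q$ (possibly $u$ itself) such that $u'$ has no neighbor in $U$, $u'$ does not see $\alpha$ outside $Q$, and $u$ does not see the color of $u'$ outside $Q$. These requirements exclude at most $|B_Q|/2$, $|B_Q|/4+O(1)$ and $2\xi r$ vertices respectively. The $O(1)$ term accounts for the earlier exchanges, each of which moved $\alpha$ to a typical vertex. So $u'$ exists. Afterwards the coloring is still proper, and no member of $U$ sees $\alpha$.

For each live core $Q$, we now color disjoint pairs in $A_Q$ monochromatically until their number $\nu$ satisfies $2\nu>w_Q-j$. To see that this is possible, suppose that so far $2\nu\le w_Q-j$; in particular $2\nu<C_1$. By Lemma \ref{lem:alloc}, the uncolored vertices of $A_Q$ have total value at least $(j-t+\eta/4)r$. There are at most $j+C_1$ of them. So at least $\eta r/(4(C_1+t))$ colors are each admissible for more than $j-t$ of them. As $Q$ has at most $3CC_1/\beta$ special vertices and $\xi$ is small, one such color $\alpha$ is admissible for all the uncolored special vertices of $Q$.

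Let $A'$ be the set of uncolored vertices of $A_Q$ for which $\alpha$ is admissible. The set $Q\cup A'$ avoids $Z$ and has more than $k-t$ vertices, so it is not a clique. If some $y\in A'$ has a non-neighbor in $Q$, then it has $C_1$ special non-neighbors, and one of these is in $A'$. Thus in any case $A'$ contains a nonadjacent pair, and we give this pair the color $\alpha$.

When all live cores have been treated, color the remaining hubs of $Y$ one at a time. No vertex is recolored after this point. Each $v\in B_Q$ has $j+\ex(v)-f(v)$ neighbors outside $Q$ that are not its helpers. These are now all colored, and they include $\nu$ monochromatic pairs, where $\nu\ge\ex(v)-f(v)+1$ by (\ref{eq:need}). Hence
\begin{equation}\label{eq:few}
\text{the non-helper neighbors of $v\in B_Q$ outside $Q$ carry at most $j-1$ colors.}
\end{equation}

\medskip\noindent\emph{Step 2: the rest of $Y$.}
A vertex $y\in Y$ that is not a hub has $d'(y)=d^*(y)$ uncolored neighbors in live cores. Since $s(y)\ge0$, it has at least $1+\gamma d'(y)>1$ available colors. If $y$ is not weak, this is enough to obey $(\dagger)$. If $y$ is weak, it can avoid any one prescribed color, and by Lemma \ref{lem:cells}(c) it is a helper of at most one principal vertex.

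Divide the principal vertices of each cell into $3C_1+1$ groups of size $C_1+1$. For a principal vertex $v\in Q$, let $S(v)$ be the set of colors on its weak helpers and on its non-helper neighbors outside $Q$. In a group $v_0,\dots,v_{C_1}$, color the weak helpers of $v_0$, then those of $v_1$, and so on. By (\ref{eq:few}), $|S(v_0)|\le j-1+C_1$. If $S(v_0)\cap\dots\cap S(v_{i-1})$ has at least $j$ colors, then by (\ref{eq:few}) one of them is absent from the non-helper neighbors of $v_i$ outside $Q$. Let the weak helpers of $v_i$ avoid that color. This ensures that
\begin{equation}\label{eq:group}
|S(v_0)\cap\dots\cap S(v_{C_1})|\le j-1\qquad\text{for every group.}
\end{equation}
Then color all remaining vertices of $Y$.

\medskip\noindent\emph{Step 3: the live cores outside the cells.}
Color the non-typical vertices first. Each has excess at most $\xi r$ and at least $r/2$ uncolored neighbors. Then color the typical vertices. Each has excess at most $C_1$, at least $M$ uncolored neighbors, and at most $1001g$ colors forbidden by $(\dagger)$. So $(\dagger)$ can be obeyed throughout.

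\medskip\noindent\emph{Step 4: the cells.}
No edge joins two cells, so we may treat each separately. Suppose a subset $X$ of the cell of $Q$ violates Hall's condition. Each vertex of the cell has at least $M-C_1-1$ available colors, so $X$ omits at most $C_1$ vertices of the cell. At least $r-M+1$ colors are seen by all of $X$, and $Q$ has $r+1-j-M$ colored vertices. So there is a set $I$ of $j$ colors that every vertex of $X$ sees outside $Q$.

The vertices of $X$ are typical, so at most $C_1$ colors of $I$ are absent from $K-Q$. By $(\dagger)$, each color appears on at most two non-weak helpers of the cell; two can occur only for a pair colored together in Step 1. Hence at most $2C_1$ principal vertices have a non-weak helper whose color is in $I$ and absent from $K-Q$. One of the $3C_1+1$ groups contains no such vertex and lies inside $X$. Every $v$ in this group has $I\subseteq S(v)$, contrary to (\ref{eq:group}).

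So every cell can be colored, and $G$ has an $r$-coloring. This contradiction proves Theorem \ref{thm:sharp}.\qed

\section{A Construction}\label{sec:con}

The graphs below are modeled on the chains of Thomas and Walls \cite{TW}.

\begin{proof}[Proof of Theorem \ref{thm:constr}]
Fix a triangle-free $k$-critical graph $F$ and an edge $uv$ of $F$. To \emph{tie} two vertices means to attach a new copy of $F-uv$ with these vertices in the roles of $u$ and $v$. A coloring extends to the copy exactly when the two vertices have the same color.

Start with $t-1$ tied pairs $x_i,y_i$, for $2-t\le i\le0$, and make the vertices $x_i$ a clique. Put $q=k-t+1$. For $i=1,\dots,N$, add a copy $B_i$ of $K_q$ minus an edge $x_iy_i$, and split its vertices into parts of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. Join the first part to $x_{i-1},\dots,x_{i-t+1}$ and the second part to $y_{i-1},\dots,y_{i-t+1}$. Then, for one vertex $p_i$ of the first part, replace the edge $p_ix_{i-1}$ by $p_iy_{i-1}$. Finally, tie $x_N$ to a new vertex adjacent to $y_N$. Call the resulting graph $G_N$.

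A clique inside $B_i$ has at most $q-1$ vertices. A clique that meets $B_i$, meets no later $B_{i'}$, and contains an earlier vertex has at most $\lceil q/2\rceil+1+(t-1)\le q-1$ vertices, because $k\ge3t+1$. All other cliques have at most $\max\{2,t-1\}$ vertices. So $G_N$ has clique number at most $k-t$.

Suppose the $t-1$ pairs preceding $B_i$ are monochromatic, with distinct colors. Then $B_i$ must use the other $q-1$ colors, so $x_i$ and $y_i$ share one of them. By induction, $x_N$ and $y_N$ have the same color in any coloring of $G_N$. The last tie forbids this, so $G_N$ has a $k$-critical subgraph $G$.

Now delete a vertex from $B_i$, where $i<N$. Color everything before $B_i$ as above, and give the remaining $q-1$ vertices of $B_i$ distinct colors. Each vertex of $B_{i+1}$ then has at least $q-1$ available colors. The earlier neighbors of $p_{i+1}$ differ from those of the rest of its part only by the exchange of $x_i$ and $y_i$. These two vertices have different colors, or one of them has been deleted. So the lists on $B_{i+1}$ are not all the same set of size $q-1$, and by Hall's theorem $B_{i+1}$ can receive $q$ distinct colors. Continuing in this way, we give $x_N$ and $y_N$ different colors and complete the coloring.

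Hence $G$ contains every vertex of $B_1,\dots,B_{N-1}$, so $|V(G)|\ge(N-1)q$. On the other hand,
\[2|E(G)|\le N\bigl(q(q-1)-2+2(t-1)q\bigr)+O_k(1)=\left(k+t-2-\frac2q\right)Nq+O_k(1).\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} R. Aharoni and N. Linial, \emph{Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas}, J. Combin. Theory Ser. A \textbf{43} (1986).
\bibitem{BD} I. Bez\'akov\'a and V. Dani, \emph{Allocating indivisible goods}, ACM SIGecom Exchanges \textbf{5} (2005).
\bibitem{D} G. A. Dirac, \emph{The structure of $k$-chromatic graphs}, Fund. Math. \textbf{40} (1953).
\bibitem{GP} W. Gao and L. Postle, \emph{On the minimal edge density of $K_4$-free 6-critical graphs}, arXiv:1811.02940.
\bibitem{GLP} R. J. Gould, V. Larsen and L. Postle, \emph{Structure in sparse $k$-critical graphs}, J. Combin. Theory Ser. B \textbf{156} (2022); arXiv:2107.00976.
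\bibitem{H} P. E. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001).
\bibitem{KP} T. Kelly and L. Postle, \emph{On the density of critical graphs with no large cliques}, Combinatorica \textbf{43} (2023); arXiv:1911.02661.
\bibitem{KR} H. A. Kierstead and L. Rabern, \emph{Extracting list colorings from large independent sets}, J. Graph Theory \textbf{86} (2017).
\bibitem{KY} A. Kostochka and M. Yancey, \emph{Ore's conjecture on color-critical graphs is almost true}, J. Combin. Theory Ser. B \textbf{109} (2014), 73--101.
\bibitem{KYB} A. Kostochka and M. Yancey, \emph{A Brooks-type result for sparse critical graphs}, Combinatorica \textbf{38} (2018); arXiv:1408.0846.
\bibitem{LST} J. K. Lenstra, D. B. Shmoys and \'E. Tardos, \emph{Approximation algorithms for scheduling unrelated parallel machines}, Math. Programming \textbf{46} (1990).
\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
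\bibitem{P} L. Postle, \emph{On the minimum number of edges in triangle-free 5-critical graphs}, European J. Combin. \textbf{66} (2017); arXiv:1602.03098.
\bibitem{TW} R. Thomas and B. Walls, \emph{Three-coloring Klein bottle graphs of girth five}, J. Combin. Theory Ser. B \textbf{92} (2004).
\end{thebibliography}

\end{document}
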